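\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\exc}{exc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Random elliptic surfaces of large degree]{The Mordell-Weil group of a random elliptic surface of large degree}
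\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A,B\in\Z[t]$ be random polynomials of degree at most $m$ and $n$, whose coefficients are independent and take both parities with probability bounded away from zero. For instance, the coefficients may be chosen uniformly from $\{0,1\}$. We show that the curve $y^2=x^3+A(t)x+B(t)$ has no nonzero point over $\C(t)$, except with a probability which is exponentially small in $\min(m,n)$.

This proves the large degree analogue of Cowan's conjecture on the average rank of elliptic surfaces, for the geometric rank and uniformly in the size of the coefficients. The proof rests on a criterion for the vanishing of the geometric Mordell-Weil group which depends only on $A$ and $B$ modulo $4$.
\end{abstract}
\maketitle

\section{Introduction}
For $A,B\in\Z[t]$ with $4A^3+27B^2\neq0$ consider the elliptic curve
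\[E_{A,B}:\ y^2=x^3+A(t)x+B(t).\]
Cowan \cite{Cowan} conjectured that the average rank of $E_{A,B}(\Q(t))$ is zero when the degrees of $A$ and $B$ are fixed and their coefficients grow. He suggested that the same holds for many other orderings. The conjecture was proved in degree at most two by Battistoni, Bettin and Delaunay \cite{BBD} and in every fixed degree by Kloosterman \cite{Klo}. The latter proof uses the specialization theory of N\'eron-Severi groups \cite{MP} to show that the curves of positive rank form a thin set.

Thinness gives no information when the coefficients stay bounded and the degree grows. The same difficulty is familiar from the irreducibility of random polynomials. In fixed degree this follows from Hilbert's theorem, whereas for coefficients in $\{0,1\}$ it is the Odlyzko-Poonen conjecture, see \cite{BV,BKK} and the recent preprint \cite{Kog}.

In this paper we treat elliptic surfaces of large degree. Call a random integer \emph{$\eta$-balanced} if it is even with probability at least $\eta$ and odd with probability at least $\eta$.

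\begin{theorem}\label{thmMain}
For every $\eta>0$ there exist $c,C>0$ with the following property. Let $m,n$ be positive integers and let $A=\sum_{i=0}^m a_it^i$ and $B=\sum_{i=0}^n b_it^i$, where the $a_i$ and $b_i$ are independent $\eta$-balanced random integers. Then with probability at least $1-Ce^{-c\min(m,n)}$ we have $4A^3+27B^2\neq0$ and
\[E_{A,B}(\C(t))=0.\]
Moreover, with this probability $E_{A\circ\varphi,B\circ\varphi}(\C(t))=0$ holds simultaneously for all monic $\varphi\in\Z[t]$ with $\varphi'\not\equiv0\bmod2$.
\end{theorem}

The coefficients need not be bounded or identically distributed. If $m$ and $n$ are comparable then the estimate is optimal up to the constants: for uniform coefficients in $\{0,1\}$ we have $B=1$ with probability $2^{-n-1}$, and then $(0,1)$ is a point of $E_{A,B}$.

For a very general complex elliptic surface with $p_g\geq2$ the Mordell-Weil group vanishes by a theorem of Cox \cite{Cox}, and it vanishes after every rational base change by a theorem of Ulmer \cite{Ulm}. Both results exclude countably many subvarieties of the moduli space, so they say nothing about surfaces defined over $\Q$.

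Let $S_k(M)$ be the set of pairs $(A,B)$ with $\deg A\leq4k$ and $\deg B\leq6k$, with integer coefficients in $[-M,M]$, such that $E_{A,B}$ is an elliptic curve which is not constant over $\C(t)$.

\begin{corollary}\label{corAv}
There are absolute constants $c,C>0$ such that for all positive integers $k$ and $M$
\[\frac1{\#S_k(M)}\sum_{(A,B)\in S_k(M)}\rank E_{A,B}(\C(t))\leq Ce^{-ck}.\]
Moreover, the average of $\rank E_{A,B}(\Q(t))$ over $S_k(M)$ tends to zero as $k+M\to\infty$.
\end{corollary}

Theorem~\ref{thmMain} does not cover coefficients which all have the same parity. For coefficients $\pm1$ we obtain its conclusion for a set of degrees of positive density, see Theorem~\ref{thmSigns}.

The main ingredient is a deterministic criterion, Theorem~\ref{thmCrit}. Let $d=\max(3m,2n)$. Modulo $2$ the polynomial $x^3+A(t)x+B(t)$ usually has about $d$ nondegenerate critical points. These lift to critical points over the maximal unramified extension of $\Q_2$. Roughly speaking, the criterion says that if $E_{A,B}(\C(t))\neq0$, then $d/12$ of the critical values lie in a single square class. This can be tested modulo $4$.

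The proof goes as follows. Modulo $2$ the fibration is quasi-elliptic, so the double of any section reduces to zero. A suitable multiple of a section of infinite order therefore has a leading term, which is a rational function over $\overline{\F}_2$. The Picard-Fuchs operator is congruent modulo $2$ to multiplication by a polynomial. Together with Manin's map \cite{Man} this forces the leading term to have about $d/12$ poles. On the other hand, a pole at a nondegenerate critical point is detected by a local class group, on which the Galois group acts through the square root of the critical value. A section taken from an irreducible Galois representation can thus have such poles in only one square class.

Several related ideas have been used before. Degeneration to an inseparable cover is the basis of \cite{Kol}. In characteristic $p$, the class group of a generic surface $z^p=f(x,y)$ has been studied through the Galois group permuting its singular points \cite{BL}. Obstructions to lifting line bundles from characteristic $p$ are used to bound Picard numbers in \cite{EJ,MP,CS}. Our criterion requires neither good reduction nor the computation of a zeta function. In the probabilistic part we use a decoupling inequality, as in \cite{CTV}.

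Section~\ref{secCrit} contains the proof of the criterion. In Section~\ref{secCow} we show that a random equation satisfies it, deduce the results above and give an explicit example.

\section{Sections and reduction modulo four}\label{secCrit}

\begin{notation}
Let $\F$ be an algebraic closure of $\F_2$, let $W$ be its ring of Witt vectors and let $K=W[1/2]$. We fix an isomorphism of fields $\oK\cong\C$. A bar over an element denotes its reduction, and $[\tau]\in W$ is the Teichm\"uller lift of $\tau\in\F$.

For $c\in W$ there are unique $c_0,c_1\in\F$ with $c\equiv[c_0]+2[c_1]\bmod4$. Put $\lambda(c)=c_1/c_0$ if $c_0\neq0$, and $\lambda(c)=\infty$ otherwise. For units we have $\lambda(cc')=\lambda(c)+\lambda(c')$. Hence $\lambda$ takes the same value on two units whose quotient is a square.
\end{notation}

\begin{notation}\label{notAB}
Let $m,n$ be positive integers and put
\[d=\max(3m,2n),\qquad D=m+n+d-3.\]
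Let $A,B\in W[t]$ with $\deg A\leq m$ and $\deg B\leq n$. \emph{Throughout this section we assume that $\bar A'\bar B\neq0$.} Put $f=x^3+Ax+B$ and
\begin{gather*}
\Delta=4A^3+27B^2,\qquad\delta=3A'B-2AB',\qquad R=AA'^2+3B'^2,\\
F=\bar\delta\bar R=\bar A'\bar B\bar R\in\F[t].
\end{gather*}
We have $\bar R'=\bar A'^3$, so $F\neq0$. We also have $\deg R\leq d-2$ and $\deg F\leq D$. Since $\bar\Delta=\bar B^2\neq0$, the equation $y^2=f$ defines an elliptic curve $E=E_{A,B}$. Its $j$-invariant is not constant, because $(A^3/B^2)'=A^2\delta/B^3\neq0$. In particular $E(\oK(t))$ is finitely generated.
\end{notation}

\begin{definition}\label{defDefect}
A \emph{node} is an element $\tau\in\F$ with $\bar R(\tau)=0$ and $\bar A'(\tau)\neq0$. The remaining roots of $\bar R$ are the common roots of $\bar A'$ and $\bar B'$. We call them \emph{degenerate}.

For a node $\tau$ put $\xi=\bar B'(\tau)/\bar A'(\tau)$. Then $\xi^2=\bar A(\tau)$, and $(\xi,\tau)$ is a critical point of $\bar f$. Hence the value of $f$ at a lift of $(\xi,\tau)$ to $W^2$ does not depend on the lift modulo $4$. We define
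\[\lambda_\tau=\lambda\bigl(f([\xi],[\tau])\bigr)\in\F\cup\{\infty\}.\]
Since $\bar f(\xi,\tau)=\bar B(\tau)$, we have $\lambda_\tau=\infty$ if and only if $\bar B(\tau)=0$.

For $\lambda\in\F$ let $\Sigma_\lambda$ consist of the degenerate roots of $\bar R$ and the nodes $\tau$ with $\lambda_\tau\in\{\lambda,\infty\}$. The \emph{defect} of $(A,B)$, with respect to $(m,n)$, is
\[\Theta(A,B)=D-\deg F+\max_{\lambda\in\F}\sum_{\tau\in\Sigma_\lambda}\ord_\tau F.\]
It depends only on $A$ and $B$ modulo $4$.
\end{definition}

If $\tau$ is a node then the Hessian determinant of $\bar f$ at $(\xi,\tau)$ equals $\bar A'(\tau)^2\neq0$. By Hensel's lemma $(\xi,\tau)$ lifts to a critical point $(x_\tau,t_\tau)\in W^2$ of $f$. Put $c_\tau=f(x_\tau,t_\tau)$, so that $\lambda(c_\tau)=\lambda_\tau$.

\begin{notation}
Fix a finite Galois extension $L/K$ which contains all $\sqrt{c_\tau}$ and satisfies $E(L(t))=E(\oK(t))$. Let $\cO$ be its valuation ring and $\pi$ a uniformizer. The residue field is $\F$. Let $|\cdot|$ be the Gauss norm on $L(t)$. It has residue field $\F(t)$ and satisfies $|g'|\leq|g|$.

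For $g\in L(t)^*$ with $|g|=|\pi|^a$ we denote by $g^\flat\in\F(t)^*$ the reduction of $\pi^{-a}g$. Finally, $w=-x/y$ is the usual parameter at the origin $O$ of $E$.
\end{notation}

The reduction of $E$ is a cuspidal cubic over $\F(t)$. Its cusp satisfies $x^2=\bar A$, and is not rational over $\F(t)$ since $\bar A'\neq0$. Hence reduction is a homomorphism from $E(L(t))$ to the group of smooth points of this cubic, which is killed by $2$. Let $E_1$ be the kernel. By means of $w$ it embeds in the formal group of $E$ over the completion of $L(t)$, see \cite[Chapters IV and VII]{Sil}. It follows that $E(L(t))$ has no nonzero torsion of odd order. It also follows that for every $P\in E(L(t))$ we have $2P\in E_1$ and $|w(2^jP)|\to0$ as $j\to\infty$.

\begin{lemma}\label{lemTors}
If $E(L(t))$ has a nonzero torsion point then $\Theta(A,B)\geq n+m/2$.
\end{lemma}
\begin{proof}
By the preceding remarks there is a point $(x,0)$ of order two. Since $\cO[t]$ is normal we have $x\in\cO[t]$. Put $h=\bar x^2+\bar A$ and $e=\deg h$. Then $\bar B=\bar xh$ and $h'=\bar A'$, whence
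\[\bar R=\bar A\bar A'^2+(\bar x'h+\bar x\bar A')^2=h(\bar A'^2+\bar x'^2h).\]
Thus $h^2$ divides $F$, and every root of $h$ lies in every $\Sigma_\lambda$. In the decomposition
\[D-\deg F=(m-1-\deg\bar A')+(n-\deg\bar B)+(d-2-\deg\bar R)\]
all three terms are nonnegative, and the first is at least $m-e$. Therefore
\[\Theta(A,B)\geq\max(0,m-e)+(n-e-\deg\bar x)+2e=n+\max(m,e)-\deg\bar x.\]
Finally, $\bar x^2=h+\bar A$ gives $\deg\bar x\leq\max(m,e)/2$.
\end{proof}

We now determine where the function $w(2P)^\flat$ can have poles. For a node $\tau$ with $\lambda_\tau\neq\infty$ let $\chi_\tau:\Gal(L/K)\to\{\pm1\}$ be the character $\sigma\mapsto\sigma(\sqrt{c_\tau})/\sqrt{c_\tau}$.

\begin{proposition}\label{prpLocal}
For each node $\tau$ with $\lambda_\tau\neq\infty$ there is a homomorphism $\kappa_\tau:E(L(t))\to\Z$ satisfying
\[\kappa_\tau(\sigma P)=\chi_\tau(\sigma)\kappa_\tau(P)\qquad\text{for all }\sigma\in\Gal(L/K),\]
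such that the following holds. Let $P\in E(L(t))$ have infinite order and let $\tau\in\F$. Suppose that $\bar R(\tau)\neq0$, or that $\tau$ is a node with $\lambda_\tau\neq\infty$ and $\kappa_\tau(P)=0$. Then $w(2P)^\flat$ has no pole at $\tau$.
\end{proposition}
\begin{proof}
Let $t_0\in W$ be a lift of $\tau$, with $t_0=t_\tau$ if $\tau$ is a node. Let $S=\Spec\cO[[t-t_0]]$ and let $X\subset\Ps^2_S$ be the Weierstrass cubic $y^2=f$. It is flat over $S$ with geometrically integral fibers. The closed fiber has one singular point $p$, which is a cusp, and $X$ is regular at all other points of this fiber. A point $P\in E(L(t))$ gives a point of the generic fiber of $X$. Its closure is a prime divisor $\Gamma_P$ on $X$.

If $\bar R(\tau)\neq0$ then $\partial f/\partial t$ does not vanish at $p$, because its square takes the value $\bar R(\tau)$ there. In this case $X$ is regular and $\Gamma_P$ is a Cartier divisor.

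Now let $\tau$ be a node with $\lambda_\tau\neq\infty$. Expand $f-c_\tau$ in $W[[x-x_\tau,t-t_\tau]]$. It has no constant or linear terms, and its quadratic part has unit discriminant. By Hensel's lemma the quadratic part is a product of two linear forms which are independent modulo $2$. By successive approximation we obtain coordinates $u,v$ of this power series ring over $W$ with $f=c_\tau+uv$. Put $r=\sqrt{c_\tau}$ and $y_\pm=y\pm r$, so that $y_+=y_-+2r$. The completed local ring of $X$ at $p$ is
\[T=\cO[[u,v,y_-]]/(uv-y_-y_+).\]
The partial derivatives of the equation are $v$, $u$ and $-2y$, and $y$ is a unit. Hence $T$ is regular outside its closed point. As $T$ is a hypersurface of dimension three it is normal, and so is $X$.

We recall the standard computation of $\Cl(T)$. Let $Z\subset\Ps^1_T$ be given by
\[uZ_1=y_-Z_0,\qquad y_+Z_1=vZ_0.\]
The map $Z\to\Spec T$ is an isomorphism outside the closed point, and its closed fiber is $\Ps^1_\F$. On one standard chart the equations eliminate $y_-$ and $v$, and on the other they eliminate $y_-$ and $u$. Thus $Z$ is regular of dimension three, and $\Cl(T)=\Pic(Z)$.

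Let $\mathfrak m$ be the maximal ideal of $T$. The sheaves $\mathfrak m^j\cO_Z/\mathfrak m^{j+1}\cO_Z$ on $\Ps^1_\F$ are globally generated, so they have no $H^1$. By the theorem on formal functions, a line bundle of degree zero on the closed fiber is trivial. Hence $\Cl(T)\cong\Z$. The divisor $\{u=y_-=0\}$ corresponds to $\cO_Z(-1)$ and is a generator. Its sum with $\{u=y_+=0\}$ is the divisor of $u$. An element $\sigma\in\Gal(L/K)$ fixes $u$, $v$ and $y$, and interchanges these two divisors precisely when $\sigma(r)=-r$. So $\sigma$ acts on $\Cl(T)$ as $\chi_\tau(\sigma)$.

Define $\kappa_\tau(P)$ to be the class of $\Gamma_P$ in $\Cl(T)$. The divisor $\Gamma_P+\Gamma_Q-\Gamma_{P+Q}-\Gamma_O$ is principal on the generic fiber. Every vertical prime divisor of $X$ is principal, since the fibers are integral and $S$ is factorial. Moreover $p\notin\Gamma_O$. Hence $\kappa_\tau$ is a homomorphism, and it has the stated equivariance. If $\kappa_\tau(P)=0$ then the ideal of $\Gamma_P$ is principal at $p$, by faithful flatness of the completion. So $\Gamma_P$ is Cartier along the closed fiber, and hence everywhere.

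Under either hypothesis we now have a line bundle $\cO_X(\Gamma_P)$ of degree one on every fiber. On each fiber it has $h^0=1$ and $h^1=0$. A generator of its direct image therefore cuts out a relative effective Cartier divisor of degree one. This is a section of $X\to S$ through the smooth locus, and it extends $P$. The smooth locus of the closed fiber is the additive group in characteristic $2$, so $2P$ passes through its origin. Thus $w(2P)\in\cO[[t-t_0]]$. The Gauss valuation is the restriction of the $\pi$-adic valuation of this ring, so $w(2P)^\flat\in\F[[t-\tau]]$.
\end{proof}

To bound the orders of the remaining poles we use the Picard-Fuchs equation.

\begin{lemma}\label{lemPF}
Put $\gamma=2A^2A'+9BB'$ and $\partial=d/dt$. The operator
\[\cL=4\delta\Delta\,\partial^2+4(\delta\Delta'-\delta'\Delta)\,\partial+2(\delta\gamma'-\delta'\gamma)-\delta R\]
annihilates the de Rham class of $\omega=dx/2y$. It has coefficients in $W[t]$, and its reduction modulo $2$ is multiplication by $F$.
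\end{lemma}
\begin{proof}
Let $\omega_1=x\omega$ and $I_j=x^j\,dx/2y^3$. Write $\omega$ and $\omega_1$ in terms of the $I_j$ by means of $y^2=f$, and use the exactness of $d(x^j/y)$ for $j=0,1,2$. This gives the relations
\[\Delta I_0=9B\omega+6A\omega_1,\qquad\Delta I_1=2A^2\omega-9B\omega_1,\qquad3I_2=-AI_0\]
in cohomology. The Gauss-Manin connection is given by $2\nabla\omega=-A'I_1-B'I_0$ and $2\nabla\omega_1=-A'I_2-B'I_1$. Hence
\[2\Delta\nabla\omega=-\gamma\omega+3\delta\omega_1,\qquad2\Delta\nabla\omega_1=A\delta\omega+\gamma\omega_1.\]
From these and the identity $\gamma^2+3A\delta^2=\Delta R$ we obtain
\[3\delta\omega_1=2\Delta\nabla\omega+\gamma\omega,\qquad3\delta\nabla\omega_1=\gamma\nabla\omega+\tfrac12R\omega.\]
Apply $2\delta\nabla$ to the first equation, and then use both equations to eliminate $\omega_1$ and $\nabla\omega_1$. The result is $\cL\omega=0$. The last assertion can be read off from the formula for $\cL$.
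\end{proof}

\begin{proposition}\label{prpManin}
Let $P\in E(L(t))$ have infinite order. Then there is an even integer $N>0$ such that $F\cdot w(NP)^\flat$ is a polynomial of degree at most $D-d/12$.
\end{proposition}
\begin{proof}
We first recall the construction of Manin's map. Extend $\partial$ to the function field of $E$ by $\partial w=0$, and write $\omega=h\,dw$. At $O$ we have $h=\sum_{j\geq0}h_jw^j$, with $h_0=1$ and $h_j\in W[t]$. By Lemma~\ref{lemPF} we have $(\cL h)\,dw=dG$ for a rational function $G$ on $E$. It is regular at $O$, and we normalize it by $G(O)=0$.

Let $p_2$ and $p_1$ be the coefficients of $\partial^2$ and $\partial$ in $\cL$. For $Q\in E(L(t))$ outside a finite set, put $q=w(Q)$ and
\[\mu(Q)=G(Q)+p_2\Bigl(2(\partial h)(Q)\,q'+\frac{\partial h}{\partial w}(Q)\,q'^2+h(Q)\,q''\Bigr)+p_1h(Q)\,q'\in L(t).\]
By the chain rule, $\mu(Q)$ is obtained by applying $\cL$ to $\int_O^Q\omega$. We use this once over $\C$ and once $2$-adically. Choose $N$ even such that $Q=NP$ has the following properties:
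\begin{itemize}
\item $Q$ meets the identity component of every fiber of the minimal elliptic surface of $E$ over $\Ps^1_\C$;
\item $Q\in E_1$ and $|q|<|2|$;
\item when $G$, $h$, $\partial h$ and $\partial h/\partial w$ are written in a fixed way as quotients of polynomials in $w$ and $1/y$, no denominator vanishes at $Q$.
\end{itemize}

\emph{Over $\C$.} We have $\mu(Q)=\cL z$, where $z$ is any local determination of the integral $\int_O^Q\omega$. Write $A=g^4A_*$ and $B=g^6B_*$ with $g\in\C[t]$, such that the equation given by $(A_*,B_*)$ is minimal at every finite place. Let $\cL_*$ and $z_*=gz$ be the operator and the integral attached to this equation. We have $\delta=g^{10}\delta_*$ and $\Delta=g^{12}\Delta_*$. The operators $\cL\circ g^{-1}$ and $g^{21}\cL_*$ thus have the same leading coefficient. They also annihilate the same two independent periods, so they are equal.

The section $Q$ lies in the smooth locus of the minimal Weierstrass model. Hence $z_*$ has a holomorphic determination near every point of $\C$. It follows that $\mu(Q)=g^{21}\cL_*z_*$ is a polynomial.

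Let $m_0=\deg A$, $n_0=\deg B$, $d_0=\max(3m_0,2n_0)$ and $k_0=\lceil d_0/12\rceil$. The equation given by $(t^{-4k_0}A,t^{-6k_0}B)$ is minimal at infinity. By the same argument, $t^{k_0}z$ has a determination which is holomorphic at infinity. The coefficient of $\partial^i$ in $\cL$ has degree at most $m_0+n_0+d_0-3+i$. Therefore
\[\deg\mu(Q)\leq m_0+n_0+d_0-3-k_0\leq m+n+\tfrac{11}{12}d-3=D-\tfrac1{12}d.\]

\emph{Over $L$.} The expansion of $G$ at $O$ is $\sum_{j\geq1}(\cL h_{j-1})w^j/j$. This series and the expansions of $h$, $\partial h$, $\partial h/\partial w$ and $1/y$ converge at $w=q$. Their sums are the values of these functions at $Q$. For $1/y$ this holds because $Q\in E_1$, and for the others it follows on clearing denominators. Hence, in the completion of $L(t)$,
\[\mu(Q)=\sum_{j\geq1}\frac1j\,\cL\bigl(h_{j-1}q^j\bigr).\]
The operator $\cL$ does not increase the Gauss norm. Since $|q|<|2|$, we have $|q^j/j|<|q|$ for $j\geq2$. By Lemma~\ref{lemPF} we find $|\mu(Q)+\delta Rq|<|q|$, and so $\mu(Q)^\flat=Fq^\flat$. As $\mu(Q)$ is a polynomial of degree at most $D-d/12$, so is $\mu(Q)^\flat$.
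\end{proof}

\begin{theorem}\label{thmCrit}
Let $A,B\in W[t]$ have degree at most $m$ and $n$, and suppose that $\bar A'\bar B\neq0$. If
\[\Theta(A,B)<\frac{\max(3m,2n)}{12}\]
then $E_{A,B}(\oK(t))=0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemTors} the group $E(L(t))$ is torsion-free. Suppose that it is nonzero, and let $V$ be an irreducible $\Gal(L/K)$-subrepresentation of $E(L(t))\otimes\Q$. If $\kappa_\tau$ does not vanish on $V$, then $V$ is one-dimensional with character $\chi_\tau$. If $\chi_\tau=\chi_{\tau'}$ then $c_\tau/c_{\tau'}$ is a square in $K$, and so $\lambda_\tau=\lambda_{\tau'}$. Hence there is a $\lambda\in\F$ such that $\kappa_\tau$ vanishes on $V$ for all nodes $\tau\notin\Sigma_\lambda$.

Choose a nonzero $P\in E(L(t))\cap V$ and let $N$ be as in Proposition~\ref{prpManin}. By Proposition~\ref{prpLocal}, applied to $(N/2)P$, the function $w(NP)^\flat$ has no pole in $\F\setminus\Sigma_\lambda$. So the nonzero polynomial $F\cdot w(NP)^\flat$ vanishes to order at least $\ord_\tau F$ at each $\tau\notin\Sigma_\lambda$. Therefore
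\[\deg F-\sum_{\tau\in\Sigma_\lambda}\ord_\tau F\leq D-\frac d{12}.\]
This gives $\Theta(A,B)\geq d/12$, a contradiction.
\end{proof}

A slightly stronger hypothesis is stable under base change.

\begin{notation}
Put
\[\nu_1=D-\deg F,\qquad\nu_2=\sum_{\tau\in\F}\max(0,\ord_\tau F-10),\qquad\nu_3=\max_{\lambda\in\F}\#\Sigma_\lambda.\]
\end{notation}

\begin{corollary}\label{corBase}
Suppose that $\nu_1+\nu_2+10\nu_3+23\leq d/12$. Then for every monic $\varphi\in W[t]$ with $\bar\varphi'\neq0$ we have $E_{A\circ\varphi,B\circ\varphi}(\oK(t))=0$.
\end{corollary}
\begin{proof}
Let $e=\deg\varphi$. We use the degree bounds $em$ and $en$ for the pair $(A\circ\varphi,B\circ\varphi)$, and mark its invariants with a tilde. We have $\tilde F=\bar\varphi'^3\cdot(F\circ\bar\varphi)\neq0$ and
\[\tilde D-\deg\tilde F=e\nu_1+3(e-1)-3\deg\bar\varphi'.\]
If $\tau\in\tilde\Sigma_\lambda$ then $\bar\varphi'(\tau)=0$ or $\bar\varphi(\tau)\in\Sigma_\lambda$, directly from Definition~\ref{defDefect}. Let $e_\tau$ be the ramification index of $\bar\varphi$ at $\tau$. At a root of $\bar\varphi'$ we have $e_\tau\leq\ord_\tau\bar\varphi'+1\leq2\ord_\tau\bar\varphi'$. Hence $\sum_{\tau\in\tilde\Sigma_\lambda}e_\tau\leq e\nu_3+2(e-1)$, and
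\begin{align*}
\sum_{\tau\in\tilde\Sigma_\lambda}\ord_\tau\tilde F&\leq3\deg\bar\varphi'+\sum_{\tau\in\tilde\Sigma_\lambda}e_\tau\ord_{\bar\varphi(\tau)}F\\
&\leq3\deg\bar\varphi'+e\nu_2+10e\nu_3+20(e-1).
\end{align*}
So the defect is at most $e(\nu_1+\nu_2+10\nu_3)+23(e-1)<ed/12$, and Theorem~\ref{thmCrit} applies.
\end{proof}

\section{Cowan's conjecture in large degree}\label{secCow}
In this section we show that $\nu_1$, $\nu_2$ and $\nu_3$ are small compared with $d$ for a random pair $(A,B)$. We fix $\eta>0$ and put $\varepsilon=1/2000$. The constants $c,C>0$ in estimates depend only on $\eta$ and may change from line to line.

\begin{lemma}\label{lemDiv}
A nonzero polynomial in $\F_2[t]$ of degree at most $\ell$ has $o(\ell)$ distinct irreducible factors and at most $e^{o(\ell)}$ divisors, uniformly as $\ell\to\infty$.
\end{lemma}
\begin{proof}
Fix $j$ and let $r_j$ be the number of irreducible polynomials of degree at most $j$. There are at most $\ell/j$ irreducible factors of larger degree, counted with multiplicity. So the two numbers are at most $r_j+\ell/j$ and $(\ell+1)^{r_j}2^{\ell/j}$. Since $j$ is arbitrary the lemma follows.
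\end{proof}

\begin{definition}
A random polynomial $\sum_{j<\ell}u_jt^j\in\F_2[t]$ is \emph{balanced of length $\ell$} if the $u_j$ are independent and take each value with probability at least $\eta$.
\end{definition}

\begin{lemma}\label{lemGcd}
Let $U$ and $V$ be independent balanced polynomials.
\begin{enumerate}
\item If $U$ has length $\ell$ and $G\in\F_2[t]$ is nonzero, then $U$ lies in a given residue class modulo $G$ with probability at most $(1-\eta)^{\min(\ell,\deg G)}$.
\item If $\ell$ is the smaller of the two lengths, then with probability at least $1-Ce^{-c\ell}$ we have $UV\neq0$ and $\deg\gcd(U,V)\leq\varepsilon\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), fix all coefficients of $U$ except the lowest $\min(\ell,\deg G)$. At most one choice of the latter gives the prescribed class. For (2), each polynomial vanishes with probability at most $(1-\eta)^\ell$. Fix a nonzero value of the shorter one. By (1), each of its $e^{o(\ell)}$ divisors of degree greater than $\varepsilon\ell$ divides the other with probability at most $(1-\eta)^{\varepsilon\ell}$.
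\end{proof}

\begin{proposition}\label{prpModTwo}
Let $A$ and $B$ be as in Theorem~\ref{thmMain}. With probability at least $1-Ce^{-c\min(m,n)}$ we have $\bar A'\bar B\neq0$, $\nu_1\leq3\varepsilon d$ and $\nu_2\leq9\varepsilon d$, and $\bar R$ has at most $\varepsilon d$ distinct degenerate roots.
\end{proposition}
\begin{proof}
We may assume that $m$ and $n$ are large. In what follows we discard finitely many events of probability at most $Ce^{-c\min(m,n)}$. Write each $H\in\F_2[t]$ as $H_0^2+tH_1^2$, so that $H'=H_1^2$. If $H$ is balanced then $H_0$ and $H_1$ are independent and balanced, of about half the length. In particular $\bar A'=A_1^2$ and $\bar B'=B_1^2$, with $A_1$ and $B_1$ independent and balanced. Lemma~\ref{lemGcd}(2) gives $\bar A'\bar B'\neq0$ and the bound for the number of degenerate roots.

We may assume that $\deg\bar A'\geq(1-\varepsilon)m$ and $\deg\bar B'\geq(1-\varepsilon)n$. From $\bar R'=\bar A'^3$ we get $\deg\bar R\geq3(1-\varepsilon)m$. If $2\deg\bar B'>3m$ then $\deg\bar R=2\deg\bar B'\geq2(1-\varepsilon)n$. Otherwise $3m\geq2(1-\varepsilon)n$. In both cases $\deg\bar R\geq(1-2\varepsilon)d$. Hence
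\[\nu_1\leq\varepsilon m+\varepsilon n+2\varepsilon d\leq3\varepsilon d.\]

For $H\neq0$ put $\exc(H)=\sum_\tau\max(0,\ord_\tau H-1)$. Then
\[\exc(H)\leq\deg\gcd(H,H')=2\deg\gcd(H_0,H_1).\]
By Lemma~\ref{lemGcd}(2) we may assume that $\exc(A_1)\leq\varepsilon d$ and $\exc(\bar B)\leq\varepsilon d$. Since $\bar R'=A_1^6$ we have $\ord_\tau\bar R\leq6\ord_\tau A_1+1$, and therefore
\[\ord_\tau F-10\leq8(\ord_\tau A_1-1)+(\ord_\tau\bar B-1).\]
Thus $\nu_2\leq8\exc(A_1)+\exc(\bar B)\leq9\varepsilon d$.
\end{proof}

It remains to show that few of the $\lambda_\tau$ coincide. If the coefficients lie in $\{0,1\}$, then $(A,B)$ is determined by its reduction modulo $2$, so there is no independent randomness modulo $4$. We use instead the carries which occur in addition modulo $4$.

\begin{lemma}\label{lemCarry}
Let $\alpha,\beta,\gamma\in W$. If $\lambda$ takes the same value on $\alpha$, $\alpha+\beta$, $\alpha+\gamma$ and $\alpha+\beta+\gamma$, then $\bar\beta\bar\gamma=0$.
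\end{lemma}
\begin{proof}
If the common value is $\infty$ then $\bar\beta=0$. Suppose that it is $\lambda_0\in\F$. For $s\equiv[s_0]+2[s_1]\bmod4$ put $\psi(s)=s_1+\lambda_0s_0$. Then $\psi$ vanishes on the four given elements. From the congruence $[a]+[b]\equiv[a+b]+2[\sqrt{ab}]\bmod4$ we get
\[\psi(s+s')=\psi(s)+\psi(s')+\sqrt{\bar s\bar s'}.\]
Hence the sum of the four values of $\psi$ is $\sqrt{\bar\beta\bar\gamma}$.
\end{proof}

\begin{proposition}\label{prpSpread}
Fix $A\in\Z[t]$ of degree at most $m$ with $\bar A'\neq0$, and fix the coefficients $b_i\in\Z$ of $B=\sum_{i=0}^nb_it^i$ with $i$ odd. Let the $b_i$ with $i$ even be independent and $\eta$-balanced. Then with probability at least $1-Ce^{-cn}$, no element of $\F\cup\{\infty\}$ occurs as $\lambda_\tau$ for more than $3\varepsilon d+1$ nodes $\tau$.
\end{proposition}
\begin{proof}
We may assume that $n\geq4$. Put $\ell=\lfloor n/4\rfloor$. The polynomial $\bar B'$ is fixed. Hence so are the nodes $\tau$ and the corresponding elements $\xi$. There are at most $d$ nodes.

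The Frobenius automorphism of $W$ fixes $f$, so $\lambda_{\tau^2}=\lambda_\tau^2$. If an element of $\F$ occurs more than $\varepsilon d$ times then so do all its conjugates, and its degree over $\F_2$ is at most $1/\varepsilon$. Let $\Lambda$ be the finite set consisting of $\infty$ and the elements of degree at most $1/\varepsilon$. Let $\mathcal P\subset\F_2[t]$ be the set of minimal polynomials of the nonzero nodes. Call $g\in\mathcal P$ \emph{special} if $\lambda_\tau\in\Lambda$ for one, and hence for every, root $\tau$ of $g$. It suffices to show that, with the stated probability, the special polynomials have total degree at most $3\varepsilon d$.

Let $g_1,\dots,g_r\in\mathcal P$ be distinct and let $G$ be their product. We claim that
\begin{equation}\label{eqSpecial}
\Pr(g_1,\dots,g_r\text{ are special})\leq(2\#\Lambda)^r(1-\eta)^{\min(\ell,\deg G)/4}.
\end{equation}
Choose a root $\tau_i$ of each $g_i$, and prescribe a value in $\Lambda$ for each $\lambda_{\tau_i}$. There are $(\#\Lambda)^r$ ways to prescribe these values. Put
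\[Y=\sum_{0\leq j<\ell}b_{2j}t^j,\qquad Z=\sum_{\ell\leq j<2\ell}b_{2j}t^j,\]
and condition on the remaining coefficients of $B$. Then
\[f([\xi_i],[\tau_i])=\alpha_i+Y([\tau_i]^2)+Z([\tau_i]^2)\]
with $\alpha_i\in W$ fixed. Let $\rho$ be the probability that $(Y,Z)$ gives the prescribed values. Let $Y^*$ and $Z^*$ be independent copies of $Y$ and $Z$. By two applications of the Cauchy-Schwarz inequality, the four pairs $(Y,Z)$, $(Y^*,Z)$, $(Y,Z^*)$ and $(Y^*,Z^*)$ all give the prescribed values with probability at least $\rho^4$.

Let $U$ and $t^\ell V$ be the reductions of $Y^*-Y$ and $Z^*-Z$. Then $U$ and $V$ are independent and balanced of length $\ell$. If all four pairs give the prescribed values, then $U(\tau_i)V(\tau_i)=0$ for all $i$, by Lemma~\ref{lemCarry} and because $\tau_i\neq0$. In that case $G_1\mid U$ and $G_2\mid V$ for one of the $2^r$ factorizations $G=G_1G_2$. By Lemma~\ref{lemGcd}(1),
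\[\rho^4\leq2^r(1-\eta)^{\min(\ell,\deg G)}.\]
This proves \eqref{eqSpecial}.

Now divide $\mathcal P$ into blocks, by running through its elements and closing a block as soon as its total degree is at least $\ell$. There are at most $d/\ell+1\leq2d/\ell$ blocks. After removal of its last element a block has total degree less than $\ell$, so by Lemma~\ref{lemDiv} each block has $o(\ell)$ elements. Call a block \emph{heavy} if its special elements have total degree at least $\varepsilon\ell$. Summing \eqref{eqSpecial} over the subsets of total degree at least $\varepsilon\ell$, we see that a given block is heavy with probability at most
\[(4\#\Lambda)^{o(\ell)}(1-\eta)^{\varepsilon\ell/4}\leq Ce^{-cn}.\]
The expected total degree of the heavy blocks is thus at most $Cde^{-cn}$. By Markov's inequality this total degree is at most $\varepsilon d$, with probability at least $1-Ce^{-cn}$. The special elements of the other blocks have total degree at most $2\varepsilon d$.
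\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
After increasing $C$ we may assume that $d\geq1100$. Apply Proposition~\ref{prpModTwo}, and apply Proposition~\ref{prpSpread} conditionally on $A$ and on the $b_i$ with $i$ odd. With probability at least $1-Ce^{-c\min(m,n)}$ both conclusions hold. Then $\bar A'\bar B\neq0$ and $\nu_3\leq\varepsilon d+2(3\varepsilon d+1)$, so
\[\nu_1+\nu_2+10\nu_3+23\leq82\varepsilon d+43\leq d/12.\]
Since $\oK\cong\C$, the theorem follows from Corollary~\ref{corBase}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corAv}]
The uniform distribution on the integers in $[-M,M]$ is $\frac13$-balanced. By Theorem~\ref{thmMain}, all but a proportion $Ce^{-ck}$ of the pairs with coefficients in this range lie in $S_k(M)$ and have trivial Mordell-Weil group over $\C(t)$. On the rest of $S_k(M)$ the rank over $\C(t)$ is at most $10k-2$, by the Shioda-Tate formula and the Hodge bound \cite[Section 3]{Klo}. This gives the first assertion, after adjusting $c$ and $C$.

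For the second assertion it remains to consider a fixed $k$ and $M\to\infty$. By \cite[Section 3]{Klo} the pairs of positive rank over $\Q(t)$ lie in a thin subset of $\Q^{10k+2}$. The integral points of a thin set have density zero \cite[Section 13.1]{Ser}, whereas the pairs with nonconstant $j$-invariant have density one. Since the rank is at most $10k-2$, the average tends to zero.
\end{proof}

For coefficients $\pm1$ the reduction modulo $2$ is not random. For some degrees, such as $m=n$, it is too degenerate for our criterion, and we do not know whether the conclusion of Theorem~\ref{thmMain} holds. We do have the following result.

\begin{theorem}\label{thmSigns}
Let $m\equiv2\bmod4$ and $n\equiv1\bmod4$ be positive integers such that $\gcd(m(m+1),n+1)=2$. Let the $a_i$ and $b_i$ be independent and uniformly distributed on $\{-1,1\}$. Then the conclusion of Theorem~\ref{thmMain} holds, with absolute constants $c$ and $C$.
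\end{theorem}
\begin{proof}
Put $H_j=(t^j-1)/(t-1)\in\F_2[t]$. Then
\[\bar A=H_{m+1},\quad\bar A'=H_{m/2}^2,\quad\bar B=(t+1)H_{(n+1)/2}^2,\quad\bar B'=H_{(n+1)/2}^2.\]
The integers $m+1$, $m/2$ and $(n+1)/2$ are odd and pairwise coprime. So the three polynomials $H_j$ which occur are squarefree, pairwise coprime and nonzero at $1$. Hence all roots of $\bar R$ are nodes, and they are simple because $\bar R'=\bar A'^3$. It follows that $\nu_2=0$. The only possible common root of $\bar R$ and $\bar B$ is $1$, so at most one node has $\lambda_\tau=\infty$. The two summands of $\bar R$ have degrees $3m-4$ and $2n-2$, which differ modulo $4$. Thus $\nu_1\leq3$.

We now repeat the proof of Proposition~\ref{prpSpread}, with $\infty$ removed from $\Lambda$ and with $\eta=1/2$. Only \eqref{eqSpecial} needs a new argument. Write $b_{2j}=2\beta_j-1$ for $j<\ell$, condition on the other coefficients, and let $U=\sum_{j<\ell}\bar\beta_jt^j$. Then
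\[f([\xi_i],[\tau_i])\equiv\alpha_i+2[U(\tau_i)^2]\bmod4\]
with $\alpha_i$ fixed. A prescribed finite value of $\lambda_{\tau_i}$ determines $U(\tau_i)$. So prescribing all these values determines $U$ modulo $G$, and \eqref{eqSpecial} follows from Lemma~\ref{lemGcd}(1). We obtain $\nu_3\leq3\varepsilon d+2$ with probability at least $1-Ce^{-cn}$, and conclude by Corollary~\ref{corBase}.
\end{proof}

The criterion can also be checked by hand on a given equation.

\begin{example}
Let $n\geq19$ be coprime to $6$ and consider
\[y^2=x^3+tx+t^n+1.\]
Take $m=1$, so that $d=2n$. We have $\bar R=t(t^{2n-3}+1)$ and $F=(t^n+1)\bar R$, which has degree $3n-2=D$. All roots of $\bar R$ are nodes, and at the node $\tau=0$ we have $\lambda_\tau=0$. If $\tau^{2n-3}=1$ then $\xi=\tau^{n-1}$ and $f([\xi],[\tau])=1+3[\tau^n]$. So $\lambda_\tau=\infty$ for $\tau=1$, and otherwise
\[\lambda_\tau=\frac{\sqrt{\tau^n}}{1+\sqrt{\tau^n}}.\]
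Since $n$ is coprime to $2n-3$, the $\lambda_\tau$ are pairwise distinct. The polynomial $F$ has a double root at $1$ and a simple root at every other node. Hence the defect equals $3$, which is less than $d/12$. By Theorem~\ref{thmCrit} the curve has no nonzero point over $\C(t)$. The same holds for every $E_{A,B}$ with $\deg A\leq1$, $\deg B\leq n$ and $(A,B)\equiv(t,t^n+1)\bmod4$.
\end{example}

\begin{thebibliography}{99}
\bibitem{BKK} L.~Bary-Soroker, D.~Koukoulopoulos and G.~Kozma. Irreducibility of random polynomials: general measures. \emph{Invent. Math.} 233 (2023), 1041--1085.
\bibitem{BBD} F.~Battistoni, S.~Bettin and C.~Delaunay. On the typical rank of elliptic curves over $\Q(T)$. \emph{Res. Number Theory} 8 (2022).
\bibitem{BL} P.~Blass and J.~Lang. \emph{Zariski surfaces and differential equations in characteristic $p>0$}. Marcel Dekker, 1987.
\bibitem{BV} E.~Breuillard and P.~Varj\'u. Irreducibility of random polynomials of large degree. \emph{Acta Math.} 223 (2019), 195--249.
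\bibitem{CS} E.~Costa and E.~C. Sert\"oz. Effective obstruction to lifting Tate classes from positive characteristic. arXiv:2003.11037.
\bibitem{CTV} K.~Costello, T.~Tao and V.~Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.} 135 (2006), 395--413.
\bibitem{Cowan} A.~Cowan. Conjecture: $100\%$ of elliptic surfaces over $\Q$ have rank zero. arXiv:2009.08622.
\bibitem{Cox} D.~A. Cox. The Noether-Lefschetz locus of regular elliptic surfaces with section and $p_g\geq2$. \emph{Amer. J. Math.} 112 (1990), 289--329.
\bibitem{EJ} A.-S. Elsenhans and J.~Jahnel. The Picard group of a $K3$ surface and its reduction modulo $p$. \emph{Algebra Number Theory} 5 (2011), 1027--1040.
\bibitem{Klo} R.~Kloosterman. The average Mordell-Weil rank of elliptic surfaces over number fields. arXiv preprint, April 2022.
\bibitem{Kog} C.~Kogler. The Odlyzko-Poonen conjecture on irreducibility of random polynomials. arXiv:2609.26771.
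\bibitem{Kol} J.~Koll\'ar. Nonrational hypersurfaces. \emph{J. Amer. Math. Soc.} 8 (1995), 241--249.
\bibitem{Man} Yu.~I. Manin. Rational points on algebraic curves over function fields. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 27 (1963), 1395--1440.
\bibitem{MP} D.~Maulik and B.~Poonen. N\'eron-Severi groups under specialization. \emph{Duke Math. J.} 161 (2012), 2167--2206.
\bibitem{Ser} J.-P. Serre. \emph{Lectures on the Mordell-Weil theorem}. Third edition, Vieweg, 1997.
\bibitem{Sil} J.~H. Silverman. \emph{The arithmetic of elliptic curves}. Second edition, Springer, 2009.
\bibitem{Ulm} D.~Ulmer. Rational curves on elliptic surfaces. \emph{J. Algebraic Geom.} 26 (2017), 357--377.
\end{thebibliography}

\end{document}
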